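\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\mb}{\mathrm{mb}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dir}[1]{\mathsf{#1}}

\title{Finite Bases of Wreath Products\\ of Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the permutation classes $Y$ such that the wreath product $X\wr Y$ is finitely based for every finitely based class $X$, and show that this property is decidable. It is also decidable whether a given wreath product of two finitely based classes, or the substitution closure of one, is finitely based. These results answer questions of Brignall and of Brignall, Huczynska and Vatter.
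\end{abstract}

\section{Introduction and Statement of Theorems}

We write $\sigma\le\pi$, and say that $\sigma$ is \emph{involved} in $\pi$, when some subsequence of the permutation $\pi$ has its entries in the same relative order as the permutation $\sigma$. Such a subsequence is a \emph{copy} of $\sigma$. A \emph{permutation class} is a downset for this order, and its \emph{basis} consists of the minimal permutations outside it. The class of permutations involving no member of $B$ is $\Av(B)$. All our classes contain the empty permutation and the permutation $1$.

The \emph{inflation} $\xi[\alpha_1,\ldots,\alpha_n]$ results from substituting a block patterned on $\alpha_i$ for the $i$th entry of $\xi$, for each $i$. The \emph{wreath product} $X\wr Y$ is the class of inflations with $\xi\in X$ and every $\alpha_i\in Y$. We write $\alpha\oplus\beta=12[\alpha,\beta]$ and $\alpha\ominus\beta=21[\alpha,\beta]$, so that the classes of sums and of skew sums of two members of $Y$ are
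\[
Y\oplus Y=\Av(21,123)\wr Y,\qquad Y\ominus Y=\Av(12,321)\wr Y.
\]
Say that $Y$ has the \emph{wreath finite basis property} if $X\wr Y$ is finitely based for every finitely based $X$.

Atkinson and Stitt~\cite{AS} proved that $\Av(21)$ has this property and that $\Av(321654)$ does not. Brignall~\cite{B} proved that a finitely based class has the property if it does not admit arbitrarily long pin sequences. To our knowledge this is still the most general result on the problem; see the account in Jarvis~\cite{J}. Brignall also produced infinite bases for several classes $Y$, by growing a pin sequence out of a suitable ``anchor''. He observed that no anchor is available in
\[
\OO=\Av(321,2341,3412,4123),
\]
although this class has arbitrarily long pin sequences, and asked whether some finitely based $X$ makes $X\wr\OO$ infinitely based.

Our first aim is a condition which is both necessary and sufficient. Informally (the details are in Section~\ref{sec-pins}), a pin sequence from a simple permutation $\sigma$ is a sequence of points $p_1,p_2,\ldots$ added to the plot of $\sigma$, each separating its predecessor from all earlier points. It is \emph{periodic} if the directions of the pins (left, right, up or down) repeat periodically, and \emph{anchored} if the pins by themselves contain no copy of $\sigma$. A class \emph{admits} the sequence if it contains $\sigma\cup\{p_1,\ldots,p_n\}$ for every $n$.

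\begin{thm}\label{thm-main}
A class $Y$, other than the class of all permutations, has the wreath finite basis property if and only if
\begin{enumerate}
\item[(i)] $Y\oplus Y$ and $Y\ominus Y$ are finitely based, and
\item[(ii)] $Y$ admits no anchored periodic pin sequence.
\end{enumerate}
\end{thm}

Neither condition can be dropped. Brignall's theorem is a special case, and his question has a negative answer: $\OO$ has the wreath finite basis property. We also determine which classes $\Av(\beta)$ have the property.

Our second aim is to make both conditions effective, and to deal with individual products $X\wr Y$ when $Y$ fails them. The \emph{substitution closure} of $Y$ is the smallest class $Z\supseteq Y$ with $Z\wr Z\subseteq Z$.

\begin{thm}\label{thm-decide}
There are algorithms which, given finite bases for $X$ and $Y$, decide
\begin{enumerate}
\item[(i)] whether $X\wr Y$ is finitely based;
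\item[(ii)] whether the substitution closure of $Y$ is finitely based;
\item[(iii)] whether $Y$ has the wreath finite basis property.
\end{enumerate}
In (i) and (ii), the algorithm computes the basis when it is finite.
\end{thm}

Part (ii) answers a question of Brignall, Huczynska and Vatter~\cite[Question~2.5 of the arXiv version]{BHVb}. The case of a single basis element was settled by Atkinson, Ru\v{s}kuc and Smith~\cite{ARS}.

We start, as in~\cite{B}, from the fact that a permutation outside $X\wr Y$ contains a basis element of $X$ in which the minimal block of any two points lies outside $Y$. The pin sequences needed to certify this may now be arbitrarily long. For Theorem~\ref{thm-main} we show that they are forced to be essentially periodic, and we slide the basis element of $X$ along them until short ones suffice. For Theorem~\ref{thm-decide} we show that the basis of $X\wr Y$ always has bounded width, and can therefore be read by a finite automaton.

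\section{Simplicity and the Minimal Block}

We identify a permutation with its plot, and a set of points with the permutation it forms. A point $z\notin A$ \emph{slices} the set $A$ if it lies between two points of $A$ by position or by value. Equivalently, $A$ does not lie in just one of the four quadrants centred at $z$. An \emph{interval} of $\pi$ is a nonempty subset sliced by no point of $\pi$, and it is \emph{proper} if it is not all of $\pi$. In this paper a \emph{simple} permutation has at least four points, and all its proper intervals are singletons.

The \emph{inversion graph} of $\pi$ joins each pair of points forming a copy of $21$. Its connected components $C_1,\ldots,C_m$, in order, are the \emph{sum components} of $\pi=C_1\oplus\cdots\oplus C_m$, and $\pi$ is \emph{sum indecomposable} if $m=1$. The complementary graph plays the same role for skew sums. If $|\pi|>1$ and $\pi$ is both sum and skew indecomposable, then its maximal proper intervals, or \emph{blocks}, partition it, and any set consisting of one point from each block is simple~\cite{AA}.

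For $A\subseteq\pi$, put $A^{(0)}=A$ and let $A^{(i+1)}$ consist of $A^{(i)}$ and all points of $\pi$ slicing it. These sets increase to the \emph{minimal block} $\mb_\pi(A)$, the smallest interval containing $A$. We omit the subscript when $\pi$ is clear.

\begin{lem}\label{lem-basic}
\begin{enumerate}
\item[(i)] If $p$ slices $A$ and $u\notin A$ does not, then some point of $A$ slices $\{p,u\}$.
\item[(ii)] If $A$ meets $B$, then $(A\cup B)^{(i)}=A^{(i)}\cup B^{(i)}$.
\item[(iii)] If $C$ is sum indecomposable, $x\in C$, and $y$ lies north-east of all of $C$ or south-west of all of $C$, then $C\subseteq\mb(x,y)$. The symmetric statement holds for skew sums.
\item[(iv)] Let $A$ be simple and $x\in A$. Then $x$ slices $A-x$. If $y\neq x$ lies in $A$ or does not slice $A$, then $A\subseteq\{x,y\}^{(|A|-1)}$.
\item[(v)] If $A$ is simple, then no proper interval of $A^{(i)}$ contains two points of $A$. In particular, $A^{(i)}$ is sum and skew indecomposable.
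\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise every point of $A$ has $p$ and $u$ in the same quadrant, and $p$ fails to slice $A$ just as $u$ does.
(ii) A point outside $A\cup B$ slicing neither set has both in the same quadrant. Now use induction.
(iii) A point of $C$ which forms an inversion with $u\in C$ slices $\{u,y\}$, and the inversion graph of $C$ is connected.
(iv) The set $A-x$ is not an interval of $A$. By (i), $\{x,y\}^{(1)}$ contains two points of $A$, and by simplicity each further step gains a point of $A$ until none is left.
(v) An interval containing two points of $A$ contains $A$, and hence $A^{(1)},\ldots,A^{(i)}$.
\end{proof}

Given $X$ and $Y$, a \emph{witness} in $\pi$ is a copy $\Delta$ of a basis element of $X$ such that $\mb(e)\notin Y$ for every pair $e$ of points of $\Delta$. The following criterion is a reformulation of Brignall's results on $Y$-profiles~\cite{B}; we include a proof.

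\begin{prop}\label{prop-witness}
A permutation lies outside $X\wr Y$ if and only if it contains a witness.
\end{prop}

\begin{proof}
In any partition of $\pi$ into intervals lying in $Y$, the points of a witness fall in distinct parts. Contracting the parts therefore gives a permutation outside $X$.

For the converse we show by induction that every $\pi$ has such a partition, with one point chosen from each part, so that any two chosen points have minimal block outside $Y$. If $\pi\notin X\wr Y$, the chosen points then form a permutation outside $X$, and so include a witness.

If $\pi\in Y$, one part suffices. If $\pi\notin Y$ is sum and skew indecomposable, apply induction to each block; points in different blocks have minimal block $\pi$. Otherwise, by symmetry, $\pi$ has sum components $C_1,\ldots,C_m$ with $m\ge2$. Apply induction to each component outside $Y$. Cut each maximal run of consecutive components in $Y$, greedily from the left, into longest possible sums lying in $Y$, and choose a point from the first component of each such sum. If two chosen points lie in $C_i$ and $C_j$ with $i<j$, their minimal block contains $C_i\oplus\cdots\oplus C_j$ by Lemma~\ref{lem-basic}(iii). This includes either a component outside $Y$, or a greedy part together with the next component of its run.
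\end{proof}

\section{Pin Sequences}\label{sec-pins}

Let $|A|\ge2$. A \emph{pin sequence from $A$} is a finite or infinite sequence of distinct points $p_1,p_2,\ldots$ outside $A$ such that, writing
\[
A_i=A\cup\{p_1,\ldots,p_i\},
\]
each $p_i$ slices $A_{i-1}$ and, for $i\ge2$, does not slice $A_{i-2}$. When $|A|=2$ these are the proper pin sequences of Brignall, Huczynska and Vatter~\cite{BHVa}, taken within the permutation formed by the points concerned. The corresponding notion for graphs is the chain of~\cite{CKOS}.

Suppose there are at least two pins. As $p_{i+1}$ slices $A_i$ but not $A_{i-1}$, the pin $p_i$ lies outside the bounding rectangle of $A_{i-1}$. It lies beyond exactly one side, which gives its \emph{direction} $d_i\in\{\dir L,\dir R,\dir U,\dir D\}$. The pin $p_{i+1}$ lies in the strip between the rectangle and $p_i$, and beyond the rectangle in a perpendicular direction $d_{i+1}$. So the directions alternate between horizontal and vertical. Writing $\bar d$ for the opposite of $d$, we have for $j\ge2$:
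\begin{equation}\label{eq-rule}
\begin{array}{l}
p_j\text{ lies in directions }d_{j-1}\text{ and }d_j\text{ from every point of }A_{j-2},\\
\text{and in directions }\bar d_{j-1}\text{ and }d_j\text{ from }p_{j-1}.
\end{array}
\end{equation}
Conversely, this rule prolongs a pin sequence along any alternating word of directions. We often use two immediate consequences. First, the only pin which slices $A_i$ is $p_{i+1}$. Second, $p_{i+1},p_{i+2},\ldots$ is a pin sequence, with the same directions, from any subset of $A_i$ containing $p_i$ and at least one other point.

By~\eqref{eq-rule}, the permutation formed by $p_1,\ldots,p_n$ depends only on the word $w=d_1\cdots d_n$; call it $P(w)$. A \emph{period} is a nonempty word $v$ for which $v^\infty=vvv\cdots$ alternates. Let $\PP_v$ be the class of permutations involved in some $P(v^n)$; this is a pin class in the sense of~\cite{J}. An \emph{anchored periodic pin sequence} is an infinite pin sequence with word $v^\infty$ from a simple permutation $\sigma\notin\PP_v$.

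\begin{lem}\label{lem-reach}
Let $A\subseteq\pi$, $|A|\ge 2$, $n\ge1$ and $z\in A^{(n)}\setminus A^{(n-1)}$. Then there is a pin sequence $p_1,\ldots,p_n=z$ from $A$ with $p_i\in A^{(i)}\setminus A^{(i-1)}$ for each $i$.
\end{lem}

\begin{proof}
Work backwards. If $i\ge2$, then $p_i$ slices $A^{(i-1)}$ but not $A^{(i-2)}$. Choose $p_{i-1}\in A^{(i-1)}$ in a different quadrant of $p_i$ from $A^{(i-2)}$.
\end{proof}

The next lemma adapts an argument from~\cite[Section~3]{BHVa}.

\begin{lem}\label{lem-rigid}
Let $p_1,\ldots,p_n$ be a pin sequence from $A$, and let $J$ be an interval of a permutation containing $A_n$. Suppose that $J$ contains a pin $p_i$ with $i<n$, and a second point which lies in $A_{i+1}$ or does not slice $A_{i-1}$. Then $J$ contains every pin and a point of $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-basic}(i), $J$ contains $p_{i+1}$ or a point of $A_{i-1}$. In the second case it contains $p_{i+1}$ as well, and in turn it contains all later pins. Now suppose that $p_{j+1},p_{j+2}\in J$ with $j\ge1$. By~\eqref{eq-rule}, this pair is sliced by $p_j$ if $d_{j+2}=d_j$, and by every point of $A_{j-1}$ otherwise. Since $p_j$ slices $A_{j-1}$, we get $p_j\in J$ either way. So $J$ contains every pin. Finally, some point of $A$ slices $\{p_1,p_2\}$ by Lemma~\ref{lem-basic}(i).
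\end{proof}

\begin{lem}\label{lem-simple}
Let $p_1,\ldots,p_n$ be a pin sequence from $A$.
\begin{enumerate}
\item[(i)] If $A$ is simple and $n\ge2$, then $A_n$ is simple.
\item[(ii)] If $|A|=2$ and $n\ge3$, then $A_n$ has a simple subset containing every pin and at least one point of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) is~\cite[Theorem~3.4]{BHVa}. For (i), let $J$ be an interval of $A_n$ with $|J|\ge2$. It must contain a pin, since otherwise $J=A$, which is sliced by $p_1$. By Lemma~\ref{lem-rigid}, $J$ contains $p_n$ and a point of $A$. Lemma~\ref{lem-basic}(iv) now gives $A\subseteq J$, so $J=A_n$.
\end{proof}

\begin{lem}\label{lem-Pv}
A simple permutation lies in $\PP_v$ if and only if it equals $P(d_1\cdots d_m)$ for an alternating word in which $d_2\cdots d_m$ is a factor of $v^\infty$.
\end{lem}

\begin{proof}
If a set of pins omits $p_j$, then any members it has before $p_j$ form an interval of it. So a simple set of pins is a run of consecutive pins, possibly with one earlier pin. If the run begins at $p_{j+1}$, then by~\eqref{eq-rule} a pin earlier than $p_j$ behaves as an immediate predecessor of direction $\bar d_j$. Thus both possible first letters occur.
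\end{proof}

Note that, by periodicity, each member of $\PP_v$ is involved in every sufficiently long run of consecutive pins. Our last lemma is a pumping argument, in the spirit of the automata of Brignall, Ru\v{s}kuc and Vatter~\cite{BRV}. It is important that its constant does not depend on $A$.

\begin{lem}\label{lem-pump}
For each finitely based $Y$ there is a computable integer $N\ge3$ such that the following hold for every pin sequence from every set $A$.
\begin{enumerate}
\item[(i)] If $A_N\in Y$, then for some $2\le i<j\le N$ the class $Y$ admits the pin sequence obtained by prolonging $p_1,\ldots,p_i$ along $(d_{i+1}\cdots d_j)^\infty$.
\item[(ii)] If the sequence has word $v^\infty$ and $A_{N|v|}\in Y$, then $Y$ admits it.
\end{enumerate}
\end{lem}

\begin{proof}
Let $b$ bound the lengths of the basis elements of $Y$. The \emph{state} at time $i\ge1$ consists of $d_i$ and the set of permutations formed by subsets of $A_i$ of size at most $b$, with $p_i$ marked whenever it is used. The state determines whether $A_i\in Y$. By~\eqref{eq-rule}, the state and $d_{i+1}$ determine the next state. There are at most $4\cdot2^{(b+2)!}$ states; let $N$ be this number plus two. Then a state repeats among the times $2,\ldots,N$ in (i), and among the times $|v|,2|v|,\ldots,N|v|$ in (ii). The periodic continuation visits no new state.
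\end{proof}

\section{Sums and Small Blocks}

Here we extract what we need from condition (i) of Theorem~\ref{thm-main}. Every statement about sums has a counterpart for skew sums. If $C$ has sum components $C_1,\ldots,C_m$, write $C_{\le t}=C_1\oplus\cdots\oplus C_t$, and define $C_{<t}$ and $C_{\ge t}$ likewise. Then
\begin{equation}\label{eq-pivot}
C\notin Y\oplus Y\iff C_{\le t}\notin Y\text{ and }C_{\ge t}\notin Y\text{ for some }t.
\end{equation}
Indeed, $C_t$ cannot be divided between two summands. Conversely, if $C\notin Y\oplus Y$, the least $t$ with $C_{\le t}\notin Y$ will do.

\begin{lem}\label{lem-connected}
If $C$ is minimal among the sum indecomposable permutations outside $Y$, then $C$ is a basis element of $Y\oplus Y$.
\end{lem}

\begin{proof}
Certainly $C\notin Y\oplus Y$. Let $W\subseteq C$ lie outside $Y\oplus Y$, and let $W_t$ be a sum component of $W$ as in~\eqref{eq-pivot}. If $W_t\ne C$, take $u\in C$ as far as possible from $W_t$ in the inversion graph. Then $C-u$ is sum indecomposable. It contains $W_{\le t}$ or $W_{\ge t}$, so it lies outside $Y$, contrary to minimality. Hence $W=C$.
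\end{proof}

For the rest of this section, suppose that the basis elements of $Y\oplus Y$ and $Y\ominus Y$ have length at most $g$, where $g\ge2$, and that those of $X$ have length at most $k$. Every permutation is sum or skew indecomposable, so by Lemma~\ref{lem-connected} the basis elements of $Y$ also have length at most $g$.

\begin{lem}\label{lem-small}
Let $\pi$ be a basis element of $X\wr Y$, with witness $\Delta$. Let $C\in Y$ be an interval of $\pi$ which meets $\Delta$ and is sum and skew indecomposable. Then $|C|\le 1+g+g\binom k2$.
\end{lem}

\begin{proof}
As $C\in Y$, it contains exactly one point $x$ of $\Delta$. For each pair $e\subseteq\Delta$ fix a copy $B_e\subseteq\mb(e)$ of a basis element of $Y$. For $y\in\Delta-x$, Lemma~\ref{lem-basic}(iii) gives $C\subseteq\mb(x,y)$. Put $M_y=\mb(x,y)\setminus C$, and call $y$ \emph{cornered} if $M_y$ lies in a single one of the four quadrants at the corners of $C$.

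There cannot be cornered points $y,y'$ with $y$ north-east or south-west of $C$ and $y'$ north-west or south-east of $C$. For then $y'$ would not slice $C\cup\{y\}$, making $\{y,y'\}$ an inversion, and $y$ would not slice $C\cup\{y'\}$, making it a non-inversion. By symmetry, assume that all cornered points are north-east or south-west of $C$. The sets $M_y$ for cornered $y$ to the north-east are nested, since the intervals $C\cup M_y$ begin at the same position. Let $M^+$ be the smallest, if there are any, and define $M^-$ similarly to the south-west. When these exist, $C\oplus M^+\notin Y$ and $M^-\oplus C\notin Y$. If both exist, then by~\eqref{eq-pivot} we may choose a copy $W\subseteq M^-\oplus C\oplus M^+$ of a basis element of $Y\oplus Y$. Otherwise let $W$ be empty. Put
\[
C'=C\cap\Bigl(\{x\}\cup W\cup\bigcup_e B_e\Bigr),\qquad \pi'=(\pi\setminus C)\cup C'.
\]
It is enough to find a witness in $\pi'$, for then $\pi'=\pi$ and $C'=C$.

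Because $C'$ contains $C\cap B_e$ for each $e$, we still have $C'\oplus M^+\notin Y$ and $M^-\oplus C'\notin Y$. We claim that $C'$ has a sum component $C'_t$ with
\[
M^-\oplus C'_{\le t}\notin Y\qquad\text{and}\qquad C'_{\ge t}\oplus M^+\notin Y,
\]
where a condition is ignored if its set $M^\pm$ does not exist. If $M^-$ does not exist, take the first component; otherwise, if $M^+$ does not exist, take the last. If both exist, take the least $t$ satisfying the first condition. The second condition is known when $t=1$. When $t>1$ it follows because $M^-\oplus C'_{<t}\in Y$, while $M^-\oplus C'\oplus M^+$ contains $W$ and so is not in $Y\oplus Y$.

Replace $x$ in $\Delta$ by any $x'\in C'_t$. Contracting $C$ in $\pi$ and contracting $C'$ in $\pi'$ give the same permutation, and contraction carries minimal blocks to minimal blocks. So $\mb_{\pi'}(x',y)$ contains $M_y$, and for pairs $e\subseteq\Delta-x$ we have $\mb_{\pi'}(e)=\mb_\pi(e)\cap\pi'\supseteq B_e$. If $y$ is not cornered, every point of $C'$ slices $M_y$, so $\mb_{\pi'}(x',y)$ contains $B_{\{x,y\}}$. If $y$ is cornered, then by Lemma~\ref{lem-basic}(iii) this minimal block contains $C'_{\ge t}\oplus M^+$ or $M^-\oplus C'_{\le t}$. Thus we have a witness in $\pi'$.
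\end{proof}

\section{Anchors and the Wreath Product}

Condition (i) of Theorem~\ref{thm-main} is plainly necessary. The necessity of condition (ii) is a general form of the constructions in~\cite{B}.

\begin{prop}\label{prop-necessary}
If $Y$ omits some permutation and admits an anchored periodic pin sequence, then $\Av(\sigma)\wr Y$ is infinitely based for some simple $\sigma$.
\end{prop}

\begin{proof}
Let $\beta\notin Y$, and let $Y$ admit a pin sequence with word $v^\infty$ from a simple permutation $A=\sigma\notin\PP_v$. By Lemma~\ref{lem-simple}(i) we may absorb some whole periods into $\sigma$, and so assume that $|\sigma|>|\beta|$.

Form $\pi_n$ from $A_n$ by inflating $p_n$ by $\beta$. Any two points of $\sigma$ have minimal block $\pi_n\notin Y$, so $\pi_n$ contains a basis element $\omega$ of $\Av(\sigma)\wr Y$. Suppose that $\omega$ omits some $p_j$ with $j<n$. Then $\omega\cap A_{j-1}$, if nonempty, is an interval of $\omega$ lying in $Y$. Contract it to a point. By~\eqref{eq-rule} and periodicity, the result $\omega'$ is involved in a member of $\PP_v$ with one point inflated by $\beta$. A copy of $\sigma$ there, being simple and longer than $\beta$, would use at most one point of $\beta$, and this would put $\sigma$ in $\PP_v$. So $\omega'\in\Av(\sigma)$ and $\omega\in\Av(\sigma)\wr Y$, a contradiction. Hence $|\omega|\ge n-1$, and $n$ was arbitrary.
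\end{proof}

We turn to sufficiency. For the rest of this section let $g$ and $k$ be as in the previous section, let $N$ be as in Lemma~\ref{lem-pump}, and assume only that $Y$ admits no anchored periodic pin sequence \emph{with period of length at most $N$}. Lemmas~\ref{lem-pump}(i) and~\ref{lem-simple}(i) then give:
\begin{equation}\label{eq-P}
\begin{array}{l}
\text{if a simple permutation $\sigma$ together with $N$ pins from $\sigma$ lies in $Y$,}\\
\text{then $\sigma\in\PP_v$ for some period $v$ with $|v|\le N$.}
\end{array}
\end{equation}
Choose $\ell\ge N$ so that, for each of these finitely many $v$, any $\ell$ consecutive pins with word $v^\infty$ contain every member of $\PP_v$ of length at most $k$. Put
\[
r=N+3k+2,\qquad K_1=\ell+r+1,\qquad K_2=\ell+1+g(r+1).
\]
The \emph{depth} $h(A)$ of a set $A\subseteq\pi$ is the least $i$ with $A^{(i)}\notin Y$, or $\infty$ if $\mb(A)\in Y$. All pairs in a witness have finite depth. The following lemma, which is the heart of the proof, allows us to make these depths small.

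\begin{lem}\label{lem-slide}
Let $\Delta$ be a witness in $\pi$, and let $A\subseteq\pi$ be simple with $K_1\le h(A)<\infty$. Then there is a set $E$ with $\Delta\cap A\subseteq E\subseteq\Delta$, and a copy $E'$ of $E$, such that $(\Delta\setminus E)\cup E'$ is a witness in which every pair meeting $E'$ has depth at most $K_2$.
\end{lem}

\begin{proof}
Write $h=h(A)$. The set $\Delta\cap A^{(j)}$ grows at most $k$ times as $j$ increases. So one of the $k+1$ numbers $i=h-N-1-3j$, where $0\le j\le k$, satisfies
\[
\Delta\cap A^{(i-2)}=\Delta\cap A^{(i+1)}.
\]
Call this set $E$, and put $T=A^{(i)}$. No point of $\Delta\setminus E$ lies in $T$ or slices it. Note that $i\ge\ell+2$ and $N+1\le h-i\le r-1$.

\medskip\noindent\emph{Step 1: $E$ lies in a long simple member of some $\PP_v$.}
By Lemma~\ref{lem-basic}(v), $T$ is sum and skew indecomposable. Let $J$ be one of its blocks, and let $j$ be least such that $J$ meets $A^{(j)}$. If $j\ge1$, one point of $J$ slices $A^{(j-1)}$, so they all do, and $J\subseteq A^{(j)}\setminus A^{(j-1)}$. If $j=0$, then $J$ contains exactly one point $a$ of $A$. As $a$ slices $A-a$, so does every point of $J$, and $J\subseteq A^{(1)}$.

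The sets $A^{(0)},\ldots,A^{(h)}$ increase strictly, so it follows that $T$ has at least $i$ blocks. It also follows that a block meeting $E$ lies in $A^{(i-1)}$. Any point slicing such a block would lie in $T$, so the block is an interval of $\pi$. It belongs to $Y$, and hence contains only one point of $\Delta$. We may therefore choose a set $\sigma\supseteq E$ consisting of one point from each block of $T$. This set is simple, and $|\sigma|\ge\ell+2$.

By Lemma~\ref{lem-basic}(iv) we have $\sigma\subseteq T\subseteq\sigma^{(1)}$. Hence
\[
\sigma^{(N)}\subseteq A^{(h-1)}\in Y\qquad\text{and}\qquad \sigma^{(r)}\supseteq A^{(h)}\notin Y.
\]
In particular $\sigma^{(N)}\ne\sigma^{(N-1)}$, and Lemma~\ref{lem-reach} gives $N$ pins from $\sigma$ inside $\sigma^{(N)}$. By~\eqref{eq-P}, $\sigma\in\PP_v$ for some $v$ with $|v|\le N$. List its points as pins $q_1,\ldots,q_m$ in accordance with Lemma~\ref{lem-Pv}.

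\medskip\noindent\emph{Step 2: there is a simple $\Sigma\subseteq\sigma$, with $|\Sigma|\le\ell+2$ and $h(\Sigma)\le g(r+1)$, containing $\ell$ consecutive pins from $q_2,\ldots,q_m$.}
Suppose first that $v$ contains two opposite directions. By Lemma~\ref{lem-simple}(ii), the last $\ell+2$ pins have a simple subset $\Sigma$ containing the last $\ell$. These $\ell$ pins include two of opposite directions, and every point of $\sigma\setminus\Sigma$ lies between those two. So $\sigma\subseteq\Sigma^{(1)}$ and $h(\Sigma)\le r+1$.

Otherwise $v$ uses just two directions, and by symmetry we may take these to be $\dir R,\dir U$ or $\dir L,\dir D$. By~\eqref{eq-rule}, and because $\sigma$ is sum indecomposable, the inversion graph of $\sigma$ is the path $q_1q_2\cdots q_m$. The set $A^{(h)}$ is sum indecomposable and outside $Y$. By Lemma~\ref{lem-connected} it contains a sum indecomposable $W\notin Y$ with $|W|\le g$. List $W$ as $w_1,w_2,\ldots$ so that each point after the first forms an inversion with an earlier one. By Lemma~\ref{lem-basic}(ii), each point of $W\subseteq\sigma^{(r)}$ lies in $f^{(r)}$ for some edge $f$ of the path.

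We show by induction on $j$ that some edge $f$ has $w_1,\ldots,w_j\in f^{(j(r+1))}$. The case $j=1$ has just been noted. Given such an $f$, put $U=f^{(j(r+1))}$. If $w_{j+1}\in U^{(1)}$, the same edge serves for $j+1$. If not, $w_{j+1}$ forms an inversion with every point of $U$, since it does so with one of them. In particular it does so with both ends of $f$. Choose an edge $f'$ with $w_{j+1}\in f'^{(r)}$. An end of $f$ lying outside $f'^{(r)}$ forms an inversion with $w_{j+1}$, but not with both ends of $f'$, as a path has no triangle. It therefore slices $f'^{(r)}$. Thus $f\subseteq f'^{(r+1)}$, and $f'$ serves for $j+1$.

So some edge has depth at most $g(r+1)$. Let $\Sigma$ consist of $\ell+2$ consecutive vertices of the path, including this edge. A permutation whose inversion graph is a path on at least four vertices is simple, so $\Sigma$ is as required.

\medskip\noindent\emph{Step 3: moving $E$.}
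Since $E\in\PP_v$ and $|E|\le k$, the choice of $\ell$ gives a copy $E'$ of $E$ in $\Sigma$. Both $E$ and $E'$ lie in $T$, which no point of $\Delta\setminus E$ lies in or slices. So $(\Delta\setminus E)\cup E'$ is a copy of $\Delta$. If $e$ is a pair from it meeting $E'$, then Lemma~\ref{lem-basic}(iv) gives $\Sigma\subseteq e^{(\ell+1)}$, whence $h(e)\le K_2$. The remaining pairs are unchanged.
\end{proof}

\begin{thm}\label{thm-sufficient}
Suppose that $Y\oplus Y$ and $Y\ominus Y$ are finitely based, and that $Y$ admits no anchored periodic pin sequence with period of length at most $N$. Then $X\wr Y$ is finitely based for every finitely based $X$.
\end{thm}

\begin{proof}
Put $K=\max\{K_1+3,\,K_2,\,1+g+g\binom k2\}$. Let $\pi$ be a basis element of $X\wr Y$, and choose a witness $\Delta$ having as few pairs of depth greater than $K$ as possible.

Suppose that it has such a pair $e$. By Lemma~\ref{lem-reach} there is a pin sequence $p_1,\ldots,p_K$ from $e$ with $p_i\in e^{(i)}$. By Lemma~\ref{lem-simple}(ii) there is a simple set $A\subseteq e\cup\{p_1,p_2,p_3\}$ containing $p_1,p_2,p_3$ and a point $x$ of $e$. As $A\subseteq e^{(3)}$, we have $h(A)\ge K_1$. If $h(A)$ is finite, Lemma~\ref{lem-slide} yields a witness with fewer pairs of depth greater than $K$, since $e$ is lost and no such pair is gained. So $h(A)=\infty$, that is, $\mb(A)\in Y$. But $\mb(A)$ is sum and skew indecomposable by Lemma~\ref{lem-basic}(v), and contains the $K+1$ points $x,p_1,\ldots,p_K$. This contradicts Lemma~\ref{lem-small}.

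Hence, for each pair $e\subseteq\Delta$, the set $e^{(K)}$ contains a copy of a basis element of $Y$. Each point of this copy lies in $e$ or ends a pin sequence from $e$ of length at most $K$. In the union of $\Delta$ with all these pin sequences, $\Delta$ is still a witness. The union is therefore $\pi$, and
\[
|\pi|\le k+gK\tbinom k2. \qedhere
\]
\end{proof}

Proposition~\ref{prop-necessary} and Theorem~\ref{thm-sufficient} together prove Theorem~\ref{thm-main}.

\section{Width and Decidability}

For $U\subseteq\pi$, count the maximal runs of consecutive positions occupied by $U$, and add the number of maximal runs of consecutive values. We say that $\pi$ has \emph{width} at most $t$ if its points can be listed so that this total is at most $t$ for every initial segment of the list. This is, up to a factor of two, the path-width of Jel\'{\i}nek, Opler and Pek\'arek~\cite{JOP}. Adding a point increases the width by at most $2$, as we may list it first. Every $P(w)$ has width at most $4$, since each initial segment of the pins is sliced by at most one point.

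We use monadic second-order (MSO) logic on permutations, viewed as sets with two linear orders, so that we may quantify over points and over sets of points. Braunfeld~\cite{Br} used it in a similar way to compute the bases of geometric grid classes. The next lemma is a routine application of the theorem of B\"uchi, Elgot and Trakhtenbrot: the sets of finite words definable in MSO logic are exactly the regular languages, with effective translations in both directions~\cite{Bu}.

\begin{lem}\label{lem-mso}
Given $t$ and an MSO sentence, one can decide whether finitely many permutations of width at most $t$ satisfy the sentence, and list them if so.
\end{lem}

\begin{proof}
Encode a listing $z_1,\ldots,z_n$ by a word of length $n$. For each coordinate, the $i$th letter records the number of runs of $\{z_1,\ldots,z_{i-1}\}$, the gap between or beyond these runs into which $z_i$ falls, and the neighbouring runs with which $z_i$ merges. Call a word valid if its run counts are consistent from letter to letter, start at zero, never total more than $t$, and finish at one in each coordinate. The valid words form a regular language over a finite alphabet. Each describes a permutation of its own length and of width at most $t$, and all such permutations arise.

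For $i<j$, a finite automaton can compare $z_i$ with $z_j$ in either coordinate by following the run containing $z_i$ until it reads the $j$th letter. So both orders are MSO definable in the word. The words encoding permutations that satisfy the sentence therefore form an effectively given regular language, which we can test for finiteness and list if finite.
\end{proof}

To bound the width of a basis element, we rebuild it by adding pin sequences one at a time. The idea of destroying intervals successively in this way goes back to Zverovich's reducing pseudopaths for graphs~\cite{Z}; see also~\cite{ARS}.

\begin{prop}\label{prop-width}
Let $S\subseteq\pi$ with $|S|=s\ge2$. There is a set $T$ with $S\subseteq T\subseteq\pi$, of width at most $2s+10s2^{\binom s2}$, such that
\begin{enumerate}
\item[(i)] $\mb_T(e)\cap S=\mb_\pi(e)\cap S$ for every pair $e\subseteq S$, and
\item[(ii)] if $\pi$ is simple, then every proper interval of $T$ is a singleton.
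\end{enumerate}
\end{prop}

\begin{proof}
We build $T$ in steps, keeping it partitioned into \emph{pieces}. Initially $T=S$, the pieces are singletons, and the width is at most $2s$. We maintain two properties: $\mb_T(S)=T$, and every interval of $T$ with at least two points is a union of pieces and contains at least two points of $S$.

Treat the pairs $e\subseteq S$ in turn, repeating the following step as long as $I=\mb_T(e)$ differs from $\mb_\pi(e)\cap T$. Working in $\pi$, let $n$ be least such that $I^{(n+1)}$ contains a point $z\in T\setminus I$. Then $n\ge1$, since $I$ is an interval of $T$. Lemma~\ref{lem-reach} gives a pin sequence $p_1,\ldots,p_n,z$ from $I$. The points $p_1,\ldots,p_n$ lie outside $T$; add them as a single new piece, to form $T'$. Write $I_i=I\cup\{p_1,\ldots,p_i\}$. By the choice of $n$, no point of $T\setminus I$ slices $I_{n-1}$.

Let $J$ be an interval of $T'$ with $|J|\ge2$. If $J$ misses the new piece, it is an interval of $T$. If $J$ contains some $p_i$, then Lemma~\ref{lem-rigid} applies, whatever its second point is. So $J$ contains the whole new piece, $z$, and a point of $I$, and $J\cap T$ is an interval of $T$ with at least two points. Also $\mb_{T'}(e)$ contains $I$, the new piece and $z$. Thus both properties are maintained, and the number of pieces outside the minimal block of $e$ decreases. The treatment of $e$ therefore at most doubles the number of pieces, and there are at most $s2^{\binom s2}$ steps in all.

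Each step increases the width by at most $10$. Indeed, for $0\le i<n$ the only point of $T'$ slicing $I_i$ is $p_{i+1}$, so $I_i$ has at most two runs in each coordinate. Hence $I_i\setminus I$ has at most four, and the whole new piece at most five. List $p_1,\ldots,p_n$ first, and then $T$ in its old order. For $U\subseteq T$, each run of $U$ in $T$ lies within one run of $U\cup\{p_1,\ldots,p_n\}$ in $T'$, which gives the bound.

Statement (i) holds for $e$ once $e$ has been treated, and survives the addition of further points. For (ii), an interval of $T$ with at least two points contains a pair from $S$. By (i) it contains $S$, and so it is $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-decide}(i) and (ii)]
Let $k$ and $b$ bound the lengths of the basis elements of $X$ and $Y$. Given a basis element $\pi$ of $X\wr Y$, let $S$ consist of a witness $\Delta$ and, for each pair $e\subseteq\Delta$, a copy of a basis element of $Y$ in $\mb(e)$. Then $|S|\le k+b\binom k2$. In the set $T$ of Proposition~\ref{prop-width}, $\Delta$ is still a witness, so $T=\pi$. The basis of $X\wr Y$ thus has computably bounded width. Intervals, minimal blocks and membership of $Y$ are MSO definable within any subset. By Proposition~\ref{prop-witness}, so is membership of $X\wr Y$, and hence so is the property of being a basis element. Now apply Lemma~\ref{lem-mso}.

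The basis of the substitution closure of $Y$ consists of the minimal permutations among those outside $Y$ that are simple or of length two~\cite{AA,ARS}. This is again MSO definable. If $\pi$ is a simple such element, take $S$ to be a copy in $\pi$ of a basis element of $Y$. Proposition~\ref{prop-width}(ii) forces $T=\pi$, and Lemma~\ref{lem-mso} applies as before.
\end{proof}

For the last part we need a theorem of Ehrenfeucht and Rozenberg~\cite{ER} on primitive 2-structures, which for permutations reads as follows. \emph{If $T$ is a simple subset of a simple permutation $\pi$ and $|T|\le|\pi|-2$, then $T$ lies in a simple subset of $\pi$ of size $|T|+2$.}

\begin{proof}[Proof of Theorem~\ref{thm-decide}(iii)]
We may assume that the basis of $Y$ is nonempty. Part (i) decides whether $Y\oplus Y$ and $Y\ominus Y$ are finitely based. By Proposition~\ref{prop-necessary} and Theorem~\ref{thm-sufficient}, it remains to decide, for each period $v$ with $|v|\le N$, whether $Y$ admits an anchored pin sequence with word $v^\infty$.

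Membership of $\PP_v$ is MSO definable for simple permutations. To see this, list the points of $\sigma=P(w)$ as pins $q_1,\ldots,q_m$. For distinct $i,j\ge3$, we have $i<j$ exactly when $q_j\notin\mb_{\sigma-q_i}(q_1,q_2)$. So a formula can guess $q_1$, $q_2$ and a direction for every point, check that this relation gives a linear order, and check both~\eqref{eq-rule} and the regular condition of Lemma~\ref{lem-Pv}.

There is therefore an MSO sentence $\varphi_v$ saying that a permutation lies in $Y$ and consists of a simple set $\sigma\notin\PP_v$ together with a pin sequence from $\sigma$ with word $v^N$. By Lemma~\ref{lem-pump}(ii), some permutation satisfies $\varphi_v$ exactly when the anchored sequence we seek exists. We show that in this case one of width at most $8+2N|v|$ does so, and Lemma~\ref{lem-mso} then completes the proof.

Let $Y$ admit a pin sequence with word $v^\infty$ from a simple $A\notin\PP_v$, and put $n=3|v|$. By Lemma~\ref{lem-simple}, $A_n$ is simple, and $\{p_1,\ldots,p_n\}$ has a simple subset containing $p_n$. Let $T\subseteq A_n$ be maximal among the simple sets which contain $p_n$ and lie in $\PP_v$. Then $T\ne A_n$, so by the theorem just quoted there is a simple $T'$ with $T\subsetneq T'\subseteq A_n$ and $|T'|\le|T|+2$. By maximality $T'\notin\PP_v$, and by Lemma~\ref{lem-Pv} its width is at most $8$. The pins $p_{n+1},\ldots,p_{n+N|v|}$ form a pin sequence from $T'$ with word $v^N$. Together with $T'$ they give the required permutation.
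\end{proof}

\section{Examples}

The conditions of Theorem~\ref{thm-main} can often be checked by hand. An \emph{increasing oscillation} is a permutation whose inversion graph is a path, and a \emph{decreasing oscillation} is the reverse of one.

\begin{lem}\label{lem-checks}
Let $Y$ be finitely based.
\begin{enumerate}
\item[(i)] If $Y$ is closed under sums, or contains only finitely many increasing oscillations, then $Y\oplus Y$ is finitely based. The same holds for skew sums and decreasing oscillations.
\item[(ii)] If the simple permutations of $Y$ lie in the union of finitely many classes $\PP_v$, then $Y$ admits no anchored periodic pin sequence.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the first case $Y\oplus Y=Y$. In the second, suppose that $Y$ contains no increasing oscillation of length $m$, and let $b$ bound the lengths of its basis elements. Let $C$ be a basis element of $Y\oplus Y$, with $t$ as in~\eqref{eq-pivot}. Choose copies of basis elements of $Y$ in $C_{\le t}$ and in $C_{\ge t}$, and join those of their points lying in $C_t$ to a fixed point of $C_t$ by shortest paths in the inversion graph. By~\eqref{eq-pivot}, these copies and paths make up all of $C$. If some path has at least $m$ points, then $m$ consecutive points of it already lie outside $Y\oplus Y$, and $|C|=m$. Otherwise $|C|\le2bm+1$.

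(ii) Let $Y$ admit an infinite pin sequence from a simple set $A$. The sets $A_n$ with $n\ge2$ are simple and nested, so they all lie in one class $\PP_v$. By Lemma~\ref{lem-simple}(ii), the pins contain arbitrarily long simple members of $\PP_v$. By Lemma~\ref{lem-Pv}, these contain a copy of $A$.
\end{proof}

An oscillation, read along its path, is a pin sequence from its first two points. So a finitely based class without arbitrarily long pin sequences satisfies both conditions of Theorem~\ref{thm-main}, and we recover Brignall's theorem. We can also answer his question.

\begin{cor}
The class $X\wr\Av(321,2341,3412,4123)$ is finitely based for every finitely based $X$.
\end{cor}

\begin{proof}
The class $\OO$ consists of the permutations involved in the increasing oscillating sequence~\cite{BRV}; in our notation, $\OO=\PP_{\dir{RU}}$. It is closed under sums, and every decreasing oscillation of length at least five involves $321$. Apply Lemma~\ref{lem-checks} and Theorem~\ref{thm-main}.
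\end{proof}

For classes with a single basis element, on the other hand, Brignall's sufficient condition turns out to be necessary.

\begin{cor}\label{cor-principal}
For $|\beta|\ge2$, the class $\Av(\beta)$ has the wreath finite basis property if and only if $\beta\in\{12,21,132,213,231,312\}$.
\end{cor}

\begin{proof}
Every simple permutation involves $2413$ or $3142$ (see~\cite{AA}), and hence all six listed permutations. So those six classes contain no simple permutations, and Lemma~\ref{lem-checks} applies. For every other $\beta$ we give an anchored sequence in $\Av(\beta)$.

Start from $251364$, place a right pin with value between $5$ and $6$, and follow the word $(\dir{RU})^\infty$. The inversion graph is the path $2,1,5,4,6,p_1,p_2,\ldots$ with the extra leaf $3$ attached to $5$. It has no cycle, and its only claw is $5134$, a copy of $4123$. So the sequence is anchored, and avoids $321$, $3412$ and $2341$. Its inverse avoids $4123$. Taking reverses as well, we have dealt with every $\beta$ involving one of $321$, $123$, $3412$ and $2143$. Apart from the six listed permutations, only $2413$ and its reverse $3142$ remain.

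For $2413$ we adapt an example from~\cite{B}. Start from the simple permutation $A=531642$, place a down pin between the first two entries, and follow the word $(\dir{DRUL})^\infty$. By Lemma~\ref{lem-Pv}, each simple permutation of length six in $\PP_{\dir{DRUL}}$ is a rotation of $P(\dir{RULDRU})=415362$ or of $P(\dir{LULDRU})=413562$. These involve both $123$ and $321$, whereas $A$ avoids $123$. So the sequence is anchored.

Consider a copy of $2413$ in some $A_n$. As it is simple, it has at most one point before any omitted pin that precedes one of its own pins. If it has two or more points in $A$, it therefore lies in $A_2=71538642$, which avoids $2413$. Otherwise it consists of three consecutive pins and one earlier point, and is a rotation of $P(\dir{RULD})=3142$ or of $P(\dir{LULD})=3124$. This is impossible, because $2413$ is fixed by rotations.
\end{proof}

\begin{exa}
Neither condition of Theorem~\ref{thm-main} implies the other, even for finitely based classes. The class $\Av(321)$ satisfies (i) by Lemma~\ref{lem-checks}, and fails (ii) by the proof above.

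Now take $Y=(\OO\wr\Av(12))\cap\Av(321654)$. This is finitely based, by Corollary~\ref{cor-principal}, and its simple permutations lie in $\OO$, so it satisfies (ii). In the manner of Atkinson and Stitt~\cite{AS}, inflate both ends of the path of a long increasing oscillation by $21$. The result is sum indecomposable and involves $321654$, so it lies outside $Y\oplus Y$. Deleting any interior vertex of the path leaves a sum of two members of $Y$. Hence $Y\oplus Y$ has arbitrarily long basis elements, and (i) fails.
\end{exa}

\section{Concluding Remarks}

Theorem~\ref{thm-main} shows that a class which fails the wreath finite basis property already fails it against $\Av(21,123)$, against $\Av(12,321)$, or against $\Av(\sigma)$ for a simple $\sigma$. The algorithms of Theorem~\ref{thm-decide} pass through the translation of MSO sentences into automata and are far from practical. We have not tried to determine the complexity of the three problems.

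One may also exchange the roles of the two factors. Theorem~\ref{thm-decide} settles each pair $X,Y$ separately, but it does not answer the following.

\begin{question}
For which classes $X$ is $X\wr Y$ finitely based for every finitely based class $Y$?
\end{question}

\end{document}
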